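\documentclass[12pt, letterpaper, reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\title[Hook-Lengths, Contents and Mehler's Formula]
{Hook-Lengths, Symplectic/Orthogonal Contents and Mehler's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amdeberhan conjectured infinite product formulas for sums over all partitions
weighted by hook-lengths and symplectic/orthogonal contents, and Yang proved them
by means of vertex operators.
In this paper, we give a shorter and more elementary proof.
Each sum is an inner product which splits into one-variable factors,
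and each factor is evaluated by Mehler's formula.
Apart from textbook facts on Schur functions, the argument is self-contained.
\end{abstract}

\maketitle

\section{Introduction}

Many sums over integer partitions can be evaluated as infinite products,
the oldest example being Euler's generating function.
A modern example is the formula of Nekrasov and Okounkov \cite{NO}
(see also \cite{Han}), where each partition is weighted by a product over its hook-lengths.
Stanley \cite{St} found a companion formula involving contents,
which are the numbers that enter the dimensions of representations of general linear groups.
In 2012, Amdeberhan \cite{Amd} conjectured analogues for the symplectic and orthogonal groups.
Amdeberhan, Andrews and Ballantine \cite{AAB} settled some special values of the parameter,
and Yang \cite{Y} proved the conjectures in general using vertex operators.
We know of no other proof of the general case.
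In this paper, we give a simpler one.
Its main idea is to treat one power sum at a time.

Let $\mathcal P$ be the set of partitions.
For $\lambda\in\mathcal P$, write $|\lambda|$ for its size, $\ell(\lambda)$ for its length
and $\lambda'$ for its conjugate.
A cell $(i,j)\in\lambda$ has content $c(i,j)=j-i$ and hook-length
$h(i,j)=\lambda_i+\lambda'_j-i-j+1$.
Its symplectic and orthogonal contents are
\begin{align*}
c_{sp}(i,j)&=\begin{cases}
\lambda_i+\lambda_j-i-j+2, & i>j,\\
i+j-\lambda'_i-\lambda'_j, & i\le j,
\end{cases}
&
c_{O}(i,j)&=\begin{cases}
\lambda_i+\lambda_j-i-j, & i\ge j,\\
i+j-\lambda'_i-\lambda'_j-2, & i<j.
\end{cases}
\end{align*}
Throughout, $q,t,t_1,t_2$ are indeterminates.
The main result is the following.

\begin{thm}[=Conjecture 6.2 (a) in \cite{Amd}, Theorem 1.1 in \cite{Y}]\label{thm:main}
We have
\begin{equation}\label{eqn:main}
\sum_{\lambda\in\mathcal P}q^{|\lambda|}\prod_{u\in\lambda}\frac{t+c_{sp}(u)}{h(u)}
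=\prod_{n=1}^\infty
\frac{(1-q^{8n})^{\binom{t+1}{2}}}{(1-q^{8n-2})^{\binom{t+1}{2}-1}}
\Big(\frac{1-q^{4n-1}}{1-q^{4n-3}}\Big)^t
\Big(\frac{1-q^{8n-4}}{1-q^{8n-6}}\Big)^{\binom{t}{2}-1}.
\end{equation}
\end{thm}

Conjugating the partitions gives the orthogonal version.

\begin{cor}[=Conjecture 6.2 (b) in \cite{Amd}]\label{cor:orth}
We have
\begin{equation}\label{eqn:orth}
\sum_{\lambda\in\mathcal P}q^{|\lambda|}\prod_{u\in\lambda}\frac{t+c_{O}(u)}{h(u)}
=\prod_{n=1}^\infty
\frac{(1-q^{8n})^{\binom{t}{2}}}{(1-q^{8n-6})^{\binom{t}{2}-1}}
\Big(\frac{1-q^{4n-1}}{1-q^{4n-3}}\Big)^t
\Big(\frac{1-q^{8n-4}}{1-q^{8n-2}}\Big)^{\binom{t+1}{2}-1}.
\end{equation}
\end{cor}

The same argument yields the other hook-content formulas in the introduction of \cite{Y}.
The first of them reduces to Conjecture 6.3 (a) in \cite{Amd} when $t_1=-t_2$.

\begin{thm}[=Theorem 1.3 in \cite{Y}]\label{thm:double}
We have
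\begin{equation}\label{eqn:double}
\sum_{\lambda\in\mathcal P}q^{|\lambda|}\prod_{u\in\lambda}
\frac{(t_1+c_{sp}(u))(t_2+c_{sp}(u))}{h(u)^2}
=\prod_{n=1}^\infty
\frac{(1-q^{4n-2})^{\binom{t_1}{2}+\binom{t_2}{2}-1}
(1-q^{4n})^{\binom{t_1+1}{2}+\binom{t_2+1}{2}}}
{(1-q^{2n-1})^{t_1t_2}}.
\end{equation}
The formula remains true if $c_{sp}$ is replaced by $c_O$ on the left and
$\binom{t_i}{2}$ is exchanged with $\binom{t_i+1}{2}$, for $i=1,2$, on the right.
\end{thm}

\begin{cor}[=Conjecture 6.3 (c) in \cite{Amd}, first proved in \cite{AAB}]\label{cor:sign}
For every $n\ge0$,
\[
(-1)^{\binom n2}\sum_{\lambda\vdash n}\prod_{u\in\lambda}\frac{c_{sp}(u)^2}{h(u)^2}
=\sum_{\lambda\vdash n}\prod_{u\in\lambda}\frac{c_{sp}(u)}{h(u)}.
\]
\end{cor}

\begin{thm}[=Theorem 1.5 in \cite{Y}]\label{thm:mixed}
We have
\[
\sum_{\lambda\in\mathcal P}q^{|\lambda|}\prod_{u\in\lambda}
\frac{(t_1+c_{sp}(u))(t_2+c(u))}{h(u)^2}
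=\frac{(1-q^2)^{\binom{t_2}{2}}}{(1-q)^{t_1t_2}}.
\]
\end{thm}

Our proof shares its starting point with Yang's, which also regards these sums as inner products.
He evaluates them by moving a vertex operator back and forth between two boundary states.
For Theorem \ref{thm:main}, this takes three lemmas of commutation relations,
an infinite iteration, and a separate computation of the limit.
His proof also quotes Sundaram's expansion of symplectic Schur functions \cite{Sun},
Littlewood's Schur expansion of $\prod_{i<j}(1-x_ix_j)$
and the El Samra--King dimension formula \cite{EK}, and it ends with an interpolation in $t$.
None of these steps is used below.
The proof of Theorem \ref{thm:main} consists of a one-variable calculation (Lemma \ref{lem:mehler}),
a Vandermonde evaluation (Lemma \ref{lem:schur}),
and reading off eight coefficients of a rational function.

The two lemmas are forms of classical results, and we prove both in full.
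The first is Mehler's formula \cite{Meh}; for the second, see Remark \ref{rmk:credit}.
The principle that power sums behave like independent Gaussian variables is also well known.
It appears in the work of Diaconis and Shahshahani \cite{DS} on random matrices,
and it has been applied to sums over partitions by Mironov and Morozov \cite{MM}
and by Han and Xiong \cite{HX}.
Our contribution is the observation that it gives Amdeberhan's products directly.

The paper has three further sections.
Section \ref{sec:pre} recalls the facts we need on Schur functions and proves Mehler's formula.
Section \ref{sec:single} proves Theorem \ref{thm:main} and Corollary \ref{cor:orth}.
Section \ref{sec:double} proves the remaining statements above,
and also recovers the two identities for symplectic Schur functions from which Yang derives his formulas.

\section{Preliminaries}\label{sec:pre}

In this section, we fix notation for symmetric functions, following \cite[Chapter I]{Mac},
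and compute one inner product.

\subsection{Schur functions and power sums}

We work with symmetric formal power series in $x_1,x_2,\dots$ over a commutative $\mathbb Q$-algebra.
Let $p_k=\sum_i x_i^k$ be the power sums and $s_\lambda$ the Schur functions.
The definition of $s_\lambda$ as a ratio of alternants \cite[I.(3.1)]{Mac} shows that,
for any $n\ge\ell(\lambda)$, the coefficient of $s_\lambda$ in a symmetric series $f$ is
\begin{equation}\label{eqn:coef}
[x_1^{l_1}\cdots x_n^{l_n}]\ f(x_1,\dots,x_n)\prod_{1\le i<j\le n}(x_i-x_j),
\qquad l_i:=\lambda_i+n-i,
\end{equation}
where the bracket extracts a coefficient.

Put $\epsilon_k=1$ for even $k$ and $\epsilon_k=0$ for odd $k$.
Expanding the logarithm gives
\begin{equation}\label{eqn:K}
K_t:=\prod_i(1-x_i)^{-t}\prod_{i<j}(1-x_ix_j)
=\exp\sum_{k=1}^\infty\frac{2tp_k+p_{2k}-p_k^2}{2k}
=\exp\sum_{k=1}^\infty\frac{2(t+\epsilon_k)p_k-p_k^2}{2k}.
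\end{equation}
The sum of all Schur functions is $1/K_{-1}$ (see \cite[I.5, Example 4]{Mac}), that is,
\begin{equation}\label{eqn:S}
S:=\sum_{\lambda\in\mathcal P}s_\lambda
=\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j}
=\exp\sum_{k=1}^\infty\frac{2(1-\epsilon_k)p_k+p_k^2}{2k}.
\end{equation}
To pass from exponentials to products, we use the elementary rule
\begin{equation}\label{eqn:rule}
\exp\sum_{k=1}^\infty\frac{R(q^k)}{k}=\prod_{m=1}^\infty(1-q^m)^{-r_m}
\qquad\text{for}\quad R(z)=\sum_{m=1}^\infty r_mz^m.
\end{equation}

\subsection{Inner product and Mehler's formula}

For $f=\sum_\lambda f_\lambda s_\lambda$ and $g=\sum_\lambda g_\lambda s_\lambda$, set
\[
\langle f,g\rangle:=\sum_{\lambda\in\mathcal P}q^{|\lambda|}f_\lambda g_\lambda .
\]
This is the standard inner product, with the part of degree $n$ weighted by $q^n$.
By \cite[I.(4.7), (4.8)]{Mac}, distinct monomials in the power sums are orthogonal, and
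\begin{equation}\label{eqn:norm}
\Big\langle\prod_kp_k^{m_k},\prod_kp_k^{m_k}\Big\rangle=\prod_k m_k!\,(kq^k)^{m_k}.
\end{equation}

\begin{lem}\label{lem:mehler}
Let
\[
f=\exp\sum_{k=1}^\infty\frac{2a_kp_k+\alpha p_k^2}{2k},\qquad
g=\exp\sum_{k=1}^\infty\frac{2b_kp_k+\beta p_k^2}{2k},
\]
where $a_k,b_k,\alpha,\beta$ are scalars. Then
\begin{equation}\label{eqn:mehler}
\log\langle f,g\rangle=\sum_{k=1}^\infty\bigg(
\frac{2a_kb_kq^k+(\alpha b_k^2+\beta a_k^2)q^{2k}}{2k(1-\alpha\beta q^{2k})}
-\frac12\log(1-\alpha\beta q^{2k})\bigg).
\end{equation}
\end{lem}

\begin{pf}
Write $f=\prod_kf_k$ and $g=\prod_kg_k$, where $f_k$ and $g_k$ are the factors involving $p_k$.
By \eqref{eqn:norm}, $\langle f,g\rangle=\prod_k\langle f_k,g_k\rangle$.
Fix $k$, abbreviate $p=p_k$, $z=q^k$, $a=a_k$, $b=b_k$, and regard $a,b$ as indeterminates.
We must show that the logarithm of $M:=\langle f_k,g_k\rangle$ is the $k$-th term of \eqref{eqn:mehler}.

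By \eqref{eqn:norm}, multiplication by $p$ is adjoint to $kz\,\partial_p$.
Since $k\,\partial_af_k=pf_k$ and $k\,\partial_pg_k=(b+\beta p)g_k$, we get
\[
k\,\partial_aM=\langle pf_k,g_k\rangle=z\langle f_k,(b+\beta p)g_k\rangle
=z(bM+\beta k\,\partial_bM).
\]
Symmetrically, $k\,\partial_bM=z(aM+\alpha k\,\partial_aM)$.
Solving these two linear equations gives
\[
\partial_a\log M=\frac{bz+\beta az^2}{k(1-\alpha\beta z^2)},\qquad
\partial_b\log M=\frac{az+\alpha bz^2}{k(1-\alpha\beta z^2)}.
\]
These are the partial derivatives of the $k$-th term of \eqref{eqn:mehler}.
The values at $a=b=0$ agree as well, because there \eqref{eqn:norm} gives
$M=\sum_{m\ge0}\binom{2m}{m}(\alpha\beta z^2/4)^m=(1-\alpha\beta z^2)^{-1/2}$.
\end{pf}

For $k=1$ and $\alpha=\beta=-1$, the series $f_k$ and $g_k$ generate the Hermite polynomials,
and the evaluation of $M$ is Mehler's formula in its usual form.

\section{A generating function of hook-lengths and symplectic contents}\label{sec:single}

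In this section, we find the Schur expansion of $K_t$,
and deduce Theorem \ref{thm:main} and Corollary \ref{cor:orth}.

\subsection{A Schur expansion}

Denote the weight in Theorem \ref{thm:main} by
\[
w_\lambda(t):=\prod_{u\in\lambda}\frac{t+c_{sp}(u)}{h(u)}.
\]

\begin{lem}\label{lem:schur}
We have $K_t=\sum_{\lambda\in\mathcal P}w_\lambda(t)\,s_\lambda$.
\end{lem}

\begin{pf}
Let $W_\lambda\in\mathbb Q[t]$ be the coefficient of $s_\lambda$ in $K_t$.
Take $n\ge\ell(\lambda)$, put $l_i=\lambda_i+n-i$ and $y=t-2n+2$,
and write $(y)_m=y(y+1)\cdots(y+m-1)$.
For $v_i=x_i/(1-x_i)^2$, one has
$(x_i-x_j)(1-x_ix_j)=(v_i-v_j)(1-x_i)^2(1-x_j)^2$.
Hence the Vandermonde determinant gives
\[
K_t(x_1,\dots,x_n)\prod_{i<j}(x_i-x_j)=\det\big(v_i^{\,n-j}(1-x_i)^{-y}\big)_{i,j=1}^n .
\]
Row $i$ involves only $x_i$, so the coefficient \eqref{eqn:coef} can be extracted entry by entry.
By the binomial theorem,
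\[
[x^l]\ x^m(1-x)^{-y-2m}=\frac{(y)_l}{l!\,(y)_{2m}}\prod_{r=0}^{m-1}(l-r)(y+l+r),
\]
both sides being zero if $l<m$.
As $(l-r)(y+l+r)=l(y+l)-r(y+r)$, the last product is a monic polynomial of degree $m$ in $l(y+l)$.
We thus meet a second Vandermonde determinant, and
\begin{equation}\label{eqn:W}
W_\lambda=\prod_{i=1}^n\frac{(y)_{l_i}}{l_i!\,(y)_{2i-2}}
\prod_{1\le i<j\le n}(l_i-l_j)(y+l_i+l_j).
\end{equation}

We show that $W_\lambda=w_\lambda(t)$ by induction on $|\lambda|$, the empty partition being trivial.
Take $n=\ell(\lambda)\ge1$, and let $\mu$ be obtained from $\lambda$ by deleting the first row and column.
Apply \eqref{eqn:W} to $\mu$ with $n-1$ in place of $n$,
so that the parameters become $l_2-1,\dots,l_n-1$ and $y+2$.
The factors indexed by $2\le i<j\le n$ do not change,
and $(y)_m=y(y+1)(y+2)_{m-2}$ for $m\ge2$. Therefore
\begin{equation}\label{eqn:ratio}
\frac{W_\lambda}{W_\mu}
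=\bigg(\frac{(y)_{l_1}}{l_1!}\prod_{i=2}^n\frac{l_1-l_i}{y+l_i}\bigg)
\cdot\prod_{i=2}^n\frac{y+l_1+l_i}{l_i}.
\end{equation}
On the other hand, the deletion preserves the hook-lengths and symplectic contents of the surviving cells,
so $w_\lambda(t)/w_\mu(t)$ is the contribution of the deleted cells.
In the first column, for $i\ge2$,
\[
h(i,1)=l_i,\qquad t+c_{sp}(i,1)=y+l_1+l_i,
\]
which gives the last product in \eqref{eqn:ratio}.
In the first row,
\[
t+c_{sp}(1,j)=y+l_1-h(1,j),
\]
and the hook-lengths $h(1,j)$ are the numbers $1,\dots,l_1$ with $l_1-l_2,\dots,l_1-l_n$ omitted
\cite[I.1, Example 1]{Mac}.
Since $\prod_{r=1}^{l_1}(y+l_1-r)/r=(y)_{l_1}/l_1!$,
this row gives the expression in large parentheses.
Hence $w_\lambda(t)/w_\mu(t)=W_\lambda/W_\mu$.
\end{pf}

\begin{rmk}\label{rmk:credit}
Lemma \ref{lem:schur} also follows from Littlewood's Cauchy identity for symplectic characters
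\cite{Lit,Sun} together with the El Samra--King formula \cite{EK}.
The direct proof above uses neither of them.
The induction by deleting the first row and column is borrowed from Campbell and Stokke \cite{CS},
and is used in \cite{AAB} as well.
\end{rmk}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:orth}}

\begin{pf}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:schur}, the left side of \eqref{eqn:main} is $\langle S,K_t\rangle$.
In view of \eqref{eqn:K} and \eqref{eqn:S}, Lemma \ref{lem:mehler} applies with
$a_k=1-\epsilon_k$, $\alpha=1$, $b_k=t+\epsilon_k$, $\beta=-1$. It gives
\[
\log\langle S,K_t\rangle
=\sum_{k=1}^\infty\frac{2tq^k+(t^2-1)q^{2k}}{2k(1+q^{2k})}
+\sum_{k\ \mathrm{even}}\frac{(t+1)q^{2k}-tq^k}{k(1+q^{2k})}
-\frac12\log\prod_{k=1}^\infty(1+q^{2k}).
\]
Replace $k$ by $2k$ in the second sum, and use Euler's identity
$\prod_k(1+q^{2k})=\prod_n(1-q^{4n-2})^{-1}$ in the last term.
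The right side becomes $\sum_kR(q^k)/k$, where
\[
R(z)=\frac{2tz+(t^2-1)z^2}{2(1+z^2)}+\frac{(t+1)z^4-tz^2}{2(1+z^4)}-\frac{z^2}{2(1-z^4)}.
\]
The coefficients $r_1,r_2,\dots$ of $R(z)$ have period $8$, and the first eight are
\[
t,\quad \tbinom t2-1,\quad -t,\quad 1-\tbinom t2,\quad
t,\quad \tbinom{t+1}2-1,\quad -t,\quad -\tbinom{t+1}2 .
\]
By \eqref{eqn:rule}, this is \eqref{eqn:main}.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:orth}]
The cells $(i,j)\in\lambda$ and $(j,i)\in\lambda'$ have the same hook-length,
and the orthogonal content of the first is minus the symplectic content of the second. So
\begin{equation}\label{eqn:conj}
\prod_{u\in\lambda}\frac{t+c_O(u)}{h(u)}=(-1)^{|\lambda|}w_{\lambda'}(-t),
\end{equation}
and we only have to substitute $(t,q)\mapsto(-t,-q)$ in \eqref{eqn:main}.
This exchanges $\binom t2$ with $\binom{t+1}2$ and turns the middle factor into
\[
\Big(\frac{1+q^{4n-3}}{1+q^{4n-1}}\Big)^t
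=\Big(\frac{1-q^{4n-1}}{1-q^{4n-3}}\Big)^t\Big(\frac{1-q^{8n-6}}{1-q^{8n-2}}\Big)^t.
\]
Since $\binom{t+1}2-\binom t2=t$, the result is \eqref{eqn:orth}.
\end{pf}

\section{Cauchy-type formulas and symplectic Schur functions}\label{sec:double}

In this section, we apply the same two lemmas to the other formulas of \cite{Y}.

\subsection{Proofs of Theorems \ref{thm:double}, \ref{thm:mixed} and Corollary \ref{cor:sign}}

\begin{pf}[Proof of Theorem \ref{thm:double}]
The left side of \eqref{eqn:double} is $\langle K_{t_1},K_{t_2}\rangle$.
Lemma \ref{lem:mehler}, with $a_k=t_1+\epsilon_k$, $b_k=t_2+\epsilon_k$ and $\alpha=\beta=-1$,
shows that its logarithm is
\[
\sum_{k=1}^\infty\frac{2t_1t_2q^k-(t_1^2+t_2^2)q^{2k}}{2k(1-q^{2k})}
+\sum_{k\ \mathrm{even}}\frac{(1+t_1+t_2)q^k}{k(1+q^k)}
-\frac12\log\prod_{k=1}^\infty(1-q^{2k}).
\]
This equals $\sum_kR(q^k)/k$ with
\[
R(z)=\frac{2t_1t_2z+(1-t_1^2-t_2^2)z^2}{2(1-z^2)}+\frac{(1+t_1+t_2)z^2}{2(1+z^2)}.
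\]
The coefficients now have period $4$, and the first four are
\[
t_1t_2,\quad 1-\tbinom{t_1}2-\tbinom{t_2}2,\quad t_1t_2,\quad -\tbinom{t_1+1}2-\tbinom{t_2+1}2.
\]
Thus \eqref{eqn:rule} gives \eqref{eqn:double}.
By \eqref{eqn:conj}, the orthogonal version follows on substituting $(t_1,t_2)\mapsto(-t_1,-t_2)$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:sign}]
Setting the parameters to zero in \eqref{eqn:main} and \eqref{eqn:double} gives
\begin{equation}\label{eqn:zero}
\langle S,K_0\rangle=\prod_{n=1}^\infty\frac1{1+q^{4n-2}},\qquad
\langle K_0,K_0\rangle=\prod_{n=1}^\infty\frac1{1-q^{4n-2}}.
\end{equation}
Both are series in $q^2$, and $q^2\mapsto-q^2$ exchanges them.
It remains to note that $\binom n2\equiv n/2\pmod 2$ for even $n$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:mixed}]
By the hook-content formula \cite[I.3, Example 4]{Mac}, the substitution $p_k\mapsto t_2q^k$
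sends $s_\lambda$ to $q^{|\lambda|}\prod_{u\in\lambda}(t_2+c(u))/h(u)$.
By \eqref{eqn:K}, it sends $K_{t_1}$ to $(1-q)^{-t_1t_2}(1-q^2)^{\binom{t_2}2}$.
Now apply Lemma \ref{lem:schur}.
\end{pf}

\subsection{Sums of symplectic Schur functions}

Let $\bm P=(P_1,P_2,\dots)$ and $\bm Q=(Q_1,Q_2,\dots)$ be indeterminates,
and put $H(x)=\sum_mH_mx^m=\exp\sum_kP_kx^k/k$, with $H_m=0$ for $m<0$.
The symplectic Schur function with power sums $\bm P$ is (see \cite{KT})
\[
sp_\lambda(\bm P)=\tfrac12\det\big(H_{\lambda_i-i+j}+H_{\lambda_i-i-j+2}\big)_{i,j=1}^n,
\qquad n\ge\max(1,\ell(\lambda)).
\]

\begin{thm}[=Theorems 3.1 and 4.2 in \cite{Y}, with the geometric series summed]
We have
\begin{align*}
\sum_{\lambda\in\mathcal P}q^{|\lambda|}sp_\lambda(\bm P)
&=\prod_{n=1}^\infty\frac1{1+q^{4n-2}}\cdot
\exp\sum_{k=1}^\infty\bigg(\frac{2q^kP_k+q^{2k}P_k^2}{2k(1+q^{2k})}
+\frac{(q^{4k}-q^{2k})P_{2k}}{2k(1+q^{4k})}\bigg),\\
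\sum_{\lambda\in\mathcal P}q^{|\lambda|}sp_\lambda(\bm P)\,sp_\lambda(\bm Q)
&=\prod_{n=1}^\infty\frac1{1-q^{4n-2}}\\
&\qquad\cdot\exp\sum_{k=1}^\infty\bigg(\frac{2q^kP_kQ_k-q^{2k}(P_k^2+Q_k^2)}{2k(1-q^{2k})}
+\frac{q^{2k}(P_{2k}+Q_{2k})}{2k(1+q^{2k})}\bigg).
\end{align*}
\end{thm}

\begin{pf}
The Vandermonde determinant in the variables $x_i+x_i^{-1}$ gives
\[
\prod_{1\le i<j\le n}(x_i-x_j)(1-x_ix_j)=\tfrac12\det\big(x_i^{n-j}+x_i^{n+j-2}\big)_{i,j=1}^n.
\]
Multiplying row $i$ by $H(x_i)$ and using \eqref{eqn:coef}, we obtain the classical Cauchy identity
\[
\sum_{\lambda\in\mathcal P}sp_\lambda(\bm P)\,s_\lambda
=\prod_iH(x_i)\prod_{i<j}(1-x_ix_j)
=\exp\sum_{k=1}^\infty\frac{2(P_k+\epsilon_k)p_k-p_k^2}{2k}.
\]
Pair this series with $S$, and with the same series for $\bm Q$, by Lemma \ref{lem:mehler}.
The terms of \eqref{eqn:mehler} free of $\bm P$ and $\bm Q$ give the products \eqref{eqn:zero}.
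The other terms give the stated exponentials,
once $k$ is replaced by $2k$ in those which carry a factor $\epsilon_k$.
\end{pf}

\end{document}
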